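# Short proofs of the De Loera–McAllister theorems on Gelfand–Tsetlin polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of De Loera and McAllister's *Vertices of Gelfand–Tsetlin polytopes* says that the smallest face containing a pattern has dimension equal to the nullity of its tiling matrix. We prove this directly from the definition of a face, with no auxiliary results. We also reprove their solution of the Berenstein–Kirillov integrality problem without congruences or determinants. A nonintegral vertex is obtained by maximizing a single coordinate. As a by-product, we show that the largest denominator of a vertex with $n$ rows is $n^{\Theta(n)}$.

## 1. Statements

Consider real arrays $x=(x_{ij})_{1\le i\le j\le n}$. Row $j$ is $(x_{1j},\dots,x_{jj})$, and row $n$ is the top row. Draw arrows between positions:
$$(i,j+1)\to(i,j)\to(i+1,j+1)\qquad(1\le i\le j<n).$$
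A *pattern* is a nonnegative array satisfying the *interlacing inequalities* $x_p\ge x_q$ for all arrows $p\to q$. Its rows are weakly decreasing.

The *Gelfand–Tsetlin polytope* $Q=GT(\lambda,\mu)$ consists of the patterns with top row $\lambda$ whose $j$th row has sum $\mu_1+\dots+\mu_j$ for every $j$. Arrows lead from every position to the top row. So if $Q$ is nonempty, nonnegativity follows from the other constraints and can be ignored. A *face* of $Q$ is the zero set in $Q$ of an affine function that is nonnegative on $Q$.

Fix $x\in Q$. An arrow $p\to q$ is *tight* if $x_p=x_q$. The *tiles* of $x$ are the connected components of the undirected graph on all positions whose edges are the tight arrows. The tiles $P_1,\dots,P_s$ that meet neither row $1$ nor row $n$ are *free*. The *tiling matrix* $A$ has entries
$$A_{jk}=\#\{i:(i,j)\in P_k\}\qquad(2\le j\le n-1,\ 1\le k\le s).$$

The main theorem of [4] is the following. It holds for arbitrary real $\lambda,\mu$.

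**Theorem 1.** *The smallest face of $Q$ containing $x$ has dimension $\dim\ker A$. In particular, $x$ is a vertex if and only if $\ker A=0$.*

Berenstein and Kirillov [3] conjectured that all vertices are integral when $\lambda,\mu$ are integral. The second theorem of [4] settles this. In a sequence, $c^r$ denotes $r$ copies of $c$.

**Theorem 2.**

(a) *If $n\le4$ and $\lambda,\mu\in\mathbb Z^n$, every vertex of $GT(\lambda,\mu)$ is integral.*

(b) *Let $k\ge1$ and $n\ge2k+1$, and put*
$$\lambda=(k^k,\,k-1,\,0^{n-k-1}),\qquad \mu=((k-1)^{k+1},\,1^k,\,0^{n-2k-1}).$$
*Then some vertex of $GT(\lambda,\mu)$ has the entry $k-\frac1k$, whose denominator is $k$. Taking $k=2$ disproves the conjecture for every $n\ge5$.*

## 2. Earlier proofs and what is new

**Theorem 1.** De Loera and McAllister [4] choose a basis of $\ker A$, rescale it, and turn it into perturbations of $x$. They show in turn that these are directions of the smallest face, that they are independent, and that they span. Alexandersson [1] notes that this argument also covers skew shapes. Benitez and Ramírez [2, Theorem 5.7] extend it to other systems of arrows.

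The simplest earlier treatment I know is Pegel's [6], in the setting of marked posets. It has two stages. He first finds the smallest face when the row sums are unconstrained, using the general description of faces and their affine hulls by tight constraints (Proposition 3.2). He then passes to sections by affine subspaces (Section 5).

The proof below has one stage. It writes down one linear function and reads off the face and its dimension. It needs no basis or spanning argument, no intermediate polyhedron, and no theorem about faces, affine hulls or sections. The gain is in economy, and the underlying ideas are classical. Summing tight inequalities is a standard polyhedral device. Describing faces by constancy on blocks goes back to Geissinger and Stanley (see [7] and [6]).

**Theorem 2.** Here the arguments themselves change. In [4], part (a) rests on a criterion involving kernels modulo $q$ and a case analysis of tiling matrices. King, Tollu and Toumazet [5] proved (a) using hives. According to [4], they and P. Clifford also noticed nonintegrality independently. We prove (a) by finding two equal columns of $A$.

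For (b), the authors of [4] construct a pattern, find its tiling, and evaluate a determinant of order $2k-1$ to show that it is a vertex. We keep their pattern but replace the rest by one inequality. This part does not even use Theorem 1.

**Denominators.** Section 5 gives bounds that are, to my knowledge, new. It is not needed for Theorems 1 and 2.

## 3. Proof of Theorem 1

Let $L$ be the affine space of arrays that are constant on each tile of $x$ and have the same top row and row sums as $x$. Such an array agrees with $x$ in rows $1$ and $n$. It therefore arises from $x$ by adding a constant $e_k$ on each free tile $P_k$. Doing so changes the $j$th row sum by $(Ae)_j$, so $\dim L=\dim\ker A$.

Put
$$f(z)=\sum_{p\to q\ \text{tight at }x}(z_p-z_q).$$
On $Q$ every term is nonnegative, and all terms vanish exactly when $z$ is constant on the tiles of $x$. Hence $F=Q\cap L$ is a face.

The inequalities that are tight at $x$ hold identically on $L$, and the others are strict at $x$. So $F$ contains a ball of $L$ centred at $x$, and $\dim F=\dim L$. An affine function that is nonnegative on this ball and zero at its centre vanishes on $L$. Thus every face containing $x$ contains $F$. ∎

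## 4. Proof of Theorem 2

**(a)** Suppose that a vertex $x$ has a nonintegral entry. Rows $1$ and $n$ are integral, so all tiles with nonintegral value are free. By Theorem 1 their columns in $A$ are linearly independent. Since $A$ has at most two rows, there are at most two such tiles.

A value that occurs twice in an intermediate row also occurs, by interlacing, in the rows just above and below. As $n\le4$, one of those is row $1$ or row $n$, so the value is an integer. Hence a nonintegral tile meets each row at most once.

A row with integer sum cannot have exactly one nonintegral entry. So there are exactly two nonintegral tiles, and they meet the same rows. Their columns are equal, a contradiction. ∎

**(b)** Put $a=k-\frac1k$. For every $z\in GT(\lambda,\mu)$, row $k+1$ is nonnegative and weakly decreasing, with sum $k^2-1=ka$. Hence
$$z_{k,k+1}\le a.$$
A linear function on a polytope attains its maximum at a vertex. It therefore suffices to find any point of $GT(\lambda,\mu)$ at which equality holds.

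Put $b=1-\frac1k$, so that $a=(k+1)b$. For $0\le t\le k$ take

| row | entries | sum |
|---|---|---|
| $k+1-t$ | $(a^{k-t},\ tb)$ | $(k+1-t)(k-1)$ |
| $k+1+t$ | $(k^t,\ a^{k-t},\ tb,\ 0^t)$ | $k^2-1+t$ |

Obtain each row above row $2k+1$ by appending a zero to the previous one. Consecutive rows interlace because
$$0\le b\le 2b\le\dots\le kb\le a\le k.$$
The top row is $\lambda$, the row sums are those prescribed by $\mu$, and the entry in position $(k,k+1)$ is $a$. ∎

For $k=2$ and $n=5$, the rows are $(1)$, $(\frac32,\frac12)$, $(\frac32,\frac32,0)$, $(2,\frac32,\frac12,0)$ and $(2,2,1,0,0)$.

## 5. A by-product: the growth of denominators

Let $D(n)$ be the largest denominator of an entry of a vertex of $GT(\lambda,\mu)$, over all $\lambda,\mu\in\mathbb Z^n$. For $n\ge5$, the results of [4] give
$$\left\lfloor\tfrac{n-1}2\right\rfloor\le D(n)\le(n-1)^{\binom{n+1}2-n-1}.$$
The description $F=Q\cap L$ from Section 3 lets us determine the order of $\log D(n)$.

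**Theorem 3.** $\;n^{(1/10-o(1))n}\le D(n)\le(n-1)!$.

For the lower bound we encode a system of equations in the row sums.

**Lemma.** *Let $M$ be an invertible $m\times m$ matrix with entries in $\{0,1\}$, and let $\theta\in\mathbb Q^m$ satisfy $M\theta\in\mathbb Z^m$. For every $n\ge5m+4$, some $GT(\lambda,\mu)$ with $\lambda,\mu\in\mathbb Z^n$ has a vertex containing entries congruent to $\theta_1,\dots,\theta_m$ modulo $1$.*

*Proof.* Put $\theta_0=-(\theta_1+\dots+\theta_m)$ and $N=m+1$. For $0\le i\le m$, choose $\alpha_i\in[i,i+1)$ congruent to $\theta_i$ modulo $1$. Let $\beta_{ti}=\alpha_i$ if $M_{ti}=1$, and $\beta_{ti}=i$ otherwise. Define
$$
\begin{aligned}
B_t&=(N^{t+1},\ \alpha_m,m,m,\ \dots,\ \alpha_1,1,1,\ \alpha_0,\ 0^{t+1})&&(0\le t\le m),\\
R_t&=(N^{t},\ \alpha_m,\beta_{tm},m,\ \dots,\ \alpha_1,\beta_{t1},1,\ \alpha_0,\ 0^{t+1})&&(1\le t\le m).
\end{aligned}
$$
Use $B_0,R_1,B_1,\dots,R_m,B_m$ as rows $3m+3,\dots,5m+3$. They interlace, because $R_t$ selects one member of each neighbouring pair in $B_t$, and $B_{t-1}$ is $B_t$ with both ends removed. Their sums are integers, because $\sum_{i=0}^m\theta_i=0$ and $M\theta$ is integral.

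Every neighbouring pair in $B_t$ contains an integer. Selecting one from each pair in $B_0$ gives an integral row below $B_0$. Continue downward by deleting last entries. Selecting one from each pair in $B_m$, and placing $N$ in front and $0$ at the end, gives an integral row above $B_m$. Continue upward by appending zeros. The result is a pattern $x$ in some $Q=GT(\lambda,\mu)$ with $\lambda,\mu\in\mathbb Z^n$.

Two consecutive rows form a single directed path of arrows, so equal entries in them belong to one tile. Each of $0,\dots,N$ occurs in every row from $B_0$ upward. Its copies in those rows therefore lie in a tile meeting the top row. Likewise, all displayed copies of $\alpha_i$ lie in one tile.

Let $v$ be a vertex of the face $Q\cap L$ associated with $x$ in Section 3. It is a vertex of $Q$, and it is constant on the tiles of $x$. So its displayed rows have the same form as those of $x$, with each $\alpha_i$ replaced by some $\alpha_i+\delta_i$. The sums of $R_t$ and $B_t$ are unchanged. Subtracting these two conditions gives $\sum_{i=1}^mM_{ti}\delta_i=0$ for $1\le t\le m$. Hence $\delta_1=\dots=\delta_m=0$. ∎

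*Proof of Theorem 3.* For the upper bound, let $x$ be a nonintegral vertex, and let $c\in\mathbb R^s$ list its values on the free tiles. The other tiles have integer values, so $Ac$ is integral. By Theorem 1, $A$ has an invertible $s\times s$ submatrix $A'$. By Cramer's rule, the denominators of the entries of $c$ divide $\det A'$. Since $A'$ is nonnegative, $|\det A'|$ is at most the product of its row sums. That product is at most $2\cdot3\cdots(n-1)$.

For the lower bound we use a theorem of Alon and Vũ [8]: *the maximum absolute value of an entry of the inverse of an invertible $r\times r$ matrix with entries in $\{0,1\}$ is $r^{(1/2+o(1))r}$.*

Take $r=\lfloor(n-4)/5\rfloor-1$, and let $h=(H^{-1})_{ij}$ attain this maximum in absolute value. With $u_1,\dots,u_r$ the standard basis vectors, put
$$M=\begin{pmatrix}H&u_j\\u_i^{\mathsf T}&0\end{pmatrix},\qquad
\theta=\frac1h\begin{pmatrix}H^{-1}u_j\\-1\end{pmatrix}.$$
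Then $\det M=-h\det H\ne0$ and $M\theta=(0,\dots,0,1)^{\mathsf T}$. The last coordinate of $\theta$ is the nonzero rational $-1/h$, whose denominator is at least $|h|$. The lemma, with $m=r+1$, gives
$$D(n)\ge|h|=n^{(1/10+o(1))n}.\qquad∎$$
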